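\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\sg}{{\rm sg}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\e}{\epsilon}
\newcommand{\vip}{\vskip0.2cm}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[$L^1$ stability of the stochastic heat equation]
{A direct proof of the $L^1$ stability of the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier and Printems proved that the stochastic heat equation on $[0,1]$, with
space-time white noise and Lipschitz coefficients, can be solved from any
integrable initial condition and is stable in $L^1$. We give a simpler proof of
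their theorem. The key inequality is read off the mild equation, by means of an
elementary bound on $|\theta+\eta|$ and one moment estimate. The proof needs no
approximation of the noise, no infinite-dimensional It\^o formula and no
comparison theorem. We also shorten the proofs of their results on invariant
distributions and asymptotic confluence.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The equation}
Let $W$ be a space-time white noise on $[0,\infty)\times[0,1]$, with completed
natural filtration $(\cF_t)_{t\geq0}$. We study the Neumann problem
\begin{equation}\label{she}
\left\{
\begin{array}{l}
\partial_t u=\partial_{xx}u+b(u)+\sigma(u)\dot W,\qquad t>0,\ x\in[0,1],\\[2pt]
u(0,\cdot)=u_0,\qquad \partial_xu(t,0)=\partial_xu(t,1)=0,
\end{array}
\right.
\end{equation}
under the standing hypothesis
\begin{equation}\tag{$\cH$}
b,\sigma:\rr\to\rr\ \hbox{ are globally Lipschitz.}
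\end{equation}
The $L^1$ theory of this equation is due to Fournier and Printems \cite{fp}. It
rests on one inequality for the $L^1$ distance between two solutions,
Proposition \ref{key} below. This note has two aims:

$\bullet$ to prove that inequality directly from the mild equation;

$\bullet$ to deduce from it, with short and complete proofs, the three theorems
of \cite{fp} under their original assumptions.

\subsection{Weak and mild solutions}
We write $L^p=L^p([0,1])$, with norm $\|\cdot\|_p$, and
$\langle f,g\rangle=\int_0^1fg\,dx$. With $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$,
the Neumann heat kernel is
$G_t(x,y)=\sum_{j\in\mathbb Z}[p_t(x-y+2j)+p_t(x+y+2j)]$. Put
$G_tf(x)=\int_0^1G_t(x,y)f(y)dy$ and $G_0f=f$. The kernel is symmetric,
$G_t1=1$, $G_sG_t=G_{s+t}$, and there is a constant $c$ such that
\begin{equation}\label{gauss}
p_t(x-y)\leq G_t(x,y)\leq c\,p_t(x-y),\qquad t\in(0,1],\quad x,y\in[0,1].
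\end{equation}

\begin{defi}
Let $u=(u(t,x))_{t\geq0,x\in[0,1]}$ be a predictable real random field.

(i) We call $u$ a {\bf weak} solution issued from $u_0\in L^1$ if
\begin{equation}\label{bd}
\sup_{t\leq T}\|u(t)\|_1+\int_0^T\|\sigma(u(t))\|_2^2\,dt<\infty
\quad\hbox{a.s., for every } T>0,
\end{equation}
and if, whenever $t\geq0$ and $\varphi\in C^2([0,1])$ satisfies
$\varphi'(0)=\varphi'(1)=0$, one has a.s.
\begin{equation}\label{weak}
\begin{split}
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle
&+\int_0^t\big[\langle u(r),\varphi''\rangle+\langle b(u(r)),\varphi\rangle\big]dr\\
&+\int_0^t\!\int_0^1\sigma(u(r,y))\varphi(y)W(dr,dy).
\end{split}
\end{equation}

(ii) We call $u$ a {\bf mild} solution issued from a bounded measurable $u_0$ if
it is a.s.\ bounded on each $[0,T]\times[0,1]$ and if, for each $(t,x)$, a.s.
\begin{equation}\label{mild}
u(t,x)=G_tu_0(x)+\int_0^t\!\int_0^1G_{t-r}(x,y)
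\big[b(u(r,y))\,dy\,dr+\sigma(u(r,y))W(dr,dy)\big].
\end{equation}
\end{defi}

The only result about (\ref{she}) that we take for granted is the classical one
for bounded data, see Walsh \cite[Chapter 3]{w}. Under $(\cH)$, each bounded
measurable $u_0$ gives rise to a unique mild solution $u$. It is a weak
solution, it satisfies
\begin{equation}\label{mom}
\E\Big[\sup_{[0,T]\times[0,1]}|u|^p\Big]<\infty\qquad\hbox{for all } T>0,\ p\geq1,
\end{equation}
and $u(t,x)-G_tu_0(x)$ is a.s.\ continuous on $[0,\infty)\times[0,1]$ (we always
use this version). In particular $u$ is continuous on $(0,\infty)\times[0,1]$,
and $t\mapsto u(t)$ is continuous from $[0,\infty)$ to $L^1$.

We also use the stochastic Fubini theorem \cite[Theorem 2.6]{w} and basic
martingale theory. This includes the Burkholder--Davis--Gundy (BDG)
inequalities \cite[Theorem IV.4.1]{ry}: for $p>0$ and $M$ a continuous local
martingale with $M_0=0$, the quantities $\E[\sup_t|M_t|^p]$ and
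$\E[\langle M\rangle_\infty^{p/2}]$ are comparable, with constants depending
only on $p$.

\subsection{The stability theorem}
The main result of \cite{fp} is the following.

\begin{theo}[Fournier--Printems]\label{main}
Suppose that $(\cH)$ holds.

(i) With every $u_0\in L^1$ one can associate a weak solution $u$ issued from
$u_0$.

(ii) If bounded measurable functions $u_0^n$ converge to $u_0$ in $L^1$, then
the mild solutions $u^n$ issued from $u_0^n$ satisfy
$\sup_{t\leq T}\|u^n(t)-u(t)\|_1\to0$ in probability, for every $T$. This
property characterizes $u$.

(iii) Let $u,v$ be associated with $u_0,v_0\in L^1$. For $\gamma\in(0,1)$ and
$T\geq0$,
\begin{multline*}
\E\Big[\sup_{t\leq T}\|u(t)-v(t)\|_1^\gamma
+\Big(\int_0^T\|\sigma(u(t))-\sigma(v(t))\|_2^2\,dt\Big)^{\gamma/2}\Big]\\
\leq C_{b,\gamma,T}\|u_0-v_0\|_1^\gamma.
\end{multline*}

(iv) If moreover $b$ is non-increasing, then for $\gamma\in(0,1)$,
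\begin{multline*}
\E\Big[\sup_{t\geq0}\|u(t)-v(t)\|_1^\gamma
+\Big(\int_0^\infty\|b(u(t))-b(v(t))\|_1\,dt\Big)^{\gamma}\\
+\Big(\int_0^\infty\|\sigma(u(t))-\sigma(v(t))\|_2^2\,dt\Big)^{\gamma/2}\Big]
\leq C_{\gamma}\|u_0-v_0\|_1^\gamma.
\end{multline*}
Both constants depend only on their subscripts.
\end{theo}

One would like to apply Tanaka's formula to $z=u-v$, but $t\mapsto z(t,x)$ is in
general not a semimartingale. Our substitute is the inequality
\begin{equation}\label{elem}
|\theta+\eta|\leq1+\theta\eta+2\eta^8,\qquad \theta\in[-1,1],\quad\eta\in\rr.
\end{equation}
Over a time step $h$, write $z(s+h)=G_hz(s)+N$. Measure both terms in units of
$A\simeq G_h|z(s)|$, so that $\theta=G_hz(s)/A$ lies in $[-1,1]$. Then
(\ref{elem}) reads
$$
|z(s+h)|\leq A+\theta N+2N^8/A^7.
$$
Now integrate in space. The first term gives $\|z(s)\|_1$, because the heat flow
conserves mass. The second is linear in the noise and the drift. The third is of
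order $h^2$, because $N/A$ is of order $h^{1/4}$, so it is still negligible
after $1/h$ steps.

\vip

Here is how this argument relates to earlier work.

\vip

$\bullet$ Fournier and Printems \cite{fp} adapt the method of Donati-Martin and
Pardoux \cite{dp}. They replace $W$ by finitely many Brownian motions, solve the
new equations by the variational theory of \cite{p}, and apply an
infinite-dimensional It\^o formula to a smoothed absolute value. They then
remove the smoothing, and finally return to white noise through a convergence
theorem quoted from \cite{dp}. None of these steps is needed here. The passage
from Proposition \ref{key} to Theorem \ref{main}, through a nonnegative
martingale and a Cauchy sequence, is theirs, and we only condense it.

\vip

$\bullet$ $L^1$ estimates also follow quickly from the comparison theorem, by
introducing the solution issued from $u_0\vee v_0$, as in Shang, Zhai and Zhang
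\cite[Theorem 4.1]{szz}. The difficulty then lies in the comparison theorem,
whose usual proofs again go through approximating equations
\cite{m,dp,sh}; see \cite{fsy} for a recent account. The linear comparison
estimate of Li, Xiong and Yang \cite[Proposition 2.1]{lxy} is likewise proved by
smoothing the noise. In our approach, comparison with respect to the initial
condition is a by-product (see the end of Section \ref{diff}).

\vip

$\bullet$ Two of our ingredients are borrowed. Cutting time into $n$ steps, on
each of which the noise overcomes the heat flow with probability $o(1/n)$, is
Mueller's device for proving strict positivity \cite{m}, see also \cite{sh}.
Short-time comparisons with the heat flow of an earlier profile also appear in
the recent preprint \cite{pu}, on H\"older coefficients, of which we have seen
only excerpts. Next, bounding moments by the heat flow of the initial condition,
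by way of a product of two Gaussian kernels, is a standard technique for rough
initial data, see Chen and Dalang \cite{cd} and Candil, Chen and Lee \cite{ccl}.
What we have not found elsewhere is their combination through (\ref{elem}),
which handles signed differences and gives the pathwise inequality itself.

\subsection{Invariant distributions and confluence}
A law $Q$ on $L^1$ is {\it invariant} if the solution of Theorem \ref{main},
issued from a $Q$-distributed $u_0$ independent of $W$, has law $Q$ at all
times. The two remaining theorems of \cite{fp} are as follows.

\begin{theo}[Fournier--Printems]\label{inv}
Under $(\cH)$, if $b$ is non-increasing and $r\mapsto(\sigma(r),b(r))$ is
one-to-one, then any two invariant laws coincide.
\end{theo}

\begin{theo}[Fournier--Printems]\label{confl}
Under $(\cH)$, suppose that $b$ is non-increasing and that, for some convex and
strictly increasing $\rho:\rr_+\to\rr_+$ vanishing at $0$,
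\begin{equation}\tag{$\cI$}
\rho(|r-r'|)\leq|b(r)-b(r')|+|\sigma(r)-\sigma(r')|^2,\qquad r,r'\in\rr.
\end{equation}
Let $u,v$ be the solutions associated with $u_0,v_0\in L^1$.

(i) Almost surely, $\|u(t)-v(t)\|_1\to0$ as $t\to\infty$.

(ii) If an invariant law $Q$ exists, then the law of $u(t)$ converges weakly to
$Q$.
\end{theo}

\subsection{Plan of the paper}
Section \ref{diff} contains the new argument. Theorem \ref{main} is completed in
Section \ref{exist}, and Theorems \ref{inv} and \ref{confl} in Section
\ref{large}. The appendix verifies (\ref{elem}) and a heat kernel bound.

\section{The $L^1$ distance between two mild solutions}\label{diff}

In this section $(\cH)$ holds, and $u,v$ are the mild solutions issued from
bounded measurable $u_0,v_0$. We set
$$
z=u-v,\qquad\alpha=\sigma(u)-\sigma(v),\qquad\beta=b(u)-b(v),
$$
so that $|\alpha|+|\beta|\leq C|z|$. We also write
$\sg={\bf 1}_{[0,\infty)}-{\bf 1}_{(-\infty,0)}$ and
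$$
\Lambda(dr,dy)=\beta(r,y)\,dy\,dr+\alpha(r,y)W(dr,dy).
$$

\begin{pro}\label{key}
Almost surely, for all $0\leq s\leq t$,
\begin{equation}\label{kato}
\|z(t)\|_1\leq\|z(s)\|_1+\int_s^t\!\int_0^1\sg(z(r,y))\,\Lambda(dr,dy).
\end{equation}
\end{pro}

\begin{proof}
Fix $T>0$. The constants $C$ in this proof depend only on $T,b,\sigma,u_0,v_0$.

\vip

{\it Step 1: one time step.} Let $s\in[0,T]$ and $h\in(0,1]$. For
$\tau\in(0,h]$, put
$$
A_\tau=G_\tau\big(|z(s)|+h^2\big),\qquad N_\tau=z(s+\tau)-G_\tau z(s).
$$
We claim that for $h$ small enough, uniformly in $s$,
\begin{equation}\label{onestep}
m:=\sup_{\tau\in(0,h],\;x\in[0,1]}
\E\left[\frac{N_\tau(x)^8}{A_\tau(x)^7}\right]\leq Ch^2.
\end{equation}
By (\ref{mom}) and since $A_\tau\geq h^2$, the number $m$ is finite. Fix
$(\tau,x)$. The mild equation (\ref{mild}), the semigroup property and the
stochastic Fubini theorem give
\begin{equation}\label{restart}
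N_\tau(x)=\int_s^{s+\tau}\!\!\int_0^1G_{s+\tau-r}(x,y)\,\Lambda(dr,dy).
\end{equation}
The factor $A_\tau(x)^{-7/8}$ is bounded and $\cF_s$-measurable, so it can be
moved inside this integral. Using BDG for the noise and Cauchy--Schwarz for the
drift, we get
\begin{equation}\label{bdg}
\E\left[\frac{N_\tau(x)^8}{A_\tau(x)^7}\right]
\leq C\,\E\left[\frac{V^4}{A_\tau(x)^7}\right],\quad
V:=\int_0^\tau\!\!\int_0^1G_{\tau-r}(x,y)^2z(s+r,y)^2dy\,dr.
\end{equation}
By Lemma \ref{bridge}, $G_{\tau-r}(x,y)\leq\kappa_\tau(r)A_\tau(x)/A_r(y)$,
where $\kappa_\tau$ is deterministic and
$K:=\int_0^\tau\kappa_\tau(r)dr\leq C\sqrt h$. Consider on
$(0,\tau)\times[0,1]$ the deterministic measure
$\mu(dr,dy)=\kappa_\tau(r)G_{\tau-r}(x,y)\,dy\,dr$. It has mass $K$, and
$\int A_r(y)\,d\mu=KA_\tau(x)$ by the semigroup property. H\"older's inequality
therefore yields
$$
V\leq A_\tau(x)\int\frac{z(s+r,y)^2}{A_r(y)}\,d\mu
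\leq A_\tau(x)\big(KA_\tau(x)\big)^{3/4}
\left(\int\frac{z(s+r,y)^8}{A_r(y)^7}\,d\mu\right)^{1/4}.
$$
Since $|z(s+r)|\leq A_r+|N_r|$, and $\E[A_r(y)]\leq C$ by (\ref{mom}), it
follows that
$$
\E\left[\frac{V^4}{A_\tau(x)^7}\right]
\leq2^7K^3\int\E\left[A_r(y)+\frac{N_r(y)^8}{A_r(y)^7}\right]d\mu
\leq CK^4(1+m).
$$
With (\ref{bdg}), this gives $m\leq Ch^2(1+m)$, and (\ref{onestep}) follows as
soon as $Ch^2\leq1/2$.

\vip

{\it Step 2: summation.} Both sides of (\ref{kato}) are continuous in $(s,t)$,
so we may fix $0\leq s<t\leq T$. For $n$ large, let $h=(t-s)/n$ and $t_k=s+kh$.
For $0\leq k<n$, define the functions of $x$
$$
A^{(k)}=G_h|z(t_k)|+h^2,\quad N^{(k)}=z(t_{k+1})-G_hz(t_k),\quad
\theta^{(k)}=\frac{G_hz(t_k)}{A^{(k)}}\in[-1,1].
$$
Apply (\ref{elem}) with $\theta=\theta^{(k)}(x)$ and
$\eta=N^{(k)}(x)/A^{(k)}(x)$, multiply by $A^{(k)}(x)$ and integrate in $x$. As
$G_h$ preserves integrals,
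$$
\|z(t_{k+1})\|_1\leq\|z(t_k)\|_1+\langle\theta^{(k)},N^{(k)}\rangle
+h^2+2\int_0^1\frac{N^{(k)}(x)^8}{A^{(k)}(x)^7}\,dx.
$$
For $r\in(t_k,t_{k+1}]$, set $\psi_n(r,y)=G_{t_{k+1}-r}\theta^{(k)}(y)$. Since
$\theta^{(k)}$ is $\cF_{t_k}$-measurable, $\psi_n$ is predictable, and
$|\psi_n|\leq1$. By (\ref{restart}), the stochastic Fubini theorem and the
symmetry of the kernel,
$\langle\theta^{(k)},N^{(k)}\rangle=\int_{t_k}^{t_{k+1}}\!\int_0^1\psi_n\,d\Lambda$.
Summing over $k$ and using (\ref{onestep}), we obtain
\begin{equation}\label{disc}
\|z(t)\|_1\leq\|z(s)\|_1+\int_s^t\!\int_0^1\psi_n\,d\Lambda+R_n,
\qquad\E|R_n|\leq Cnh^2\leq\frac Cn.
\end{equation}

{\it Step 3: the limit.} By (\ref{gauss}), $G_\tau$ is an approximate identity
in the following sense. If uniformly bounded functions $f_n$ satisfy
$f_n(x)\to\ell$ as $(n,x)\to(\infty,y)$, and if $\tau_n\to0$, then also
$G_{\tau_n}f_n(x)\to\ell$ as $(n,x)\to(\infty,y)$.

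Fix a sample path and a point $(r,y)\in(s,t]\times[0,1]$ with $z(r,y)\neq0$, and
let $k=k(n)$ be such that $r\in(t_k,t_{k+1}]$. As $z$ is bounded on
$[0,T]\times[0,1]$ and continuous at $(r,y)$, this property applies to
$f_n=z(t_k)$ and to $f_n=|z(t_k)|$. Hence
$\theta^{(k)}(x)\to z(r,y)/|z(r,y)|$ as $(n,x)\to(\infty,y)$. Applying it once
more, to $f_n=\theta^{(k)}$, we find $\psi_n(r,y)\to\sg(z(r,y))$. Thus, by
(\ref{mom}) and dominated convergence,
$$
\E\left[\Big(\int_s^t\!\int_0^1(\psi_n-\sg(z))\,d\Lambda\Big)^2\right]
\leq C\,\E\int_s^t\!\int_0^1(\psi_n-\sg(z))^2z^2\,dy\,dr\longrightarrow0.
$$
Letting $n\to\infty$ in (\ref{disc}) gives (\ref{kato}).
\end{proof}

The next statement covers both stability estimates at once.

\begin{cor}\label{stab}
Let $\lambda\geq0$ be such that $r\mapsto b(r)-\lambda r$ is non-increasing. For
$\gamma\in(0,1)$, there is a constant $C_\gamma$, depending on $\gamma$ alone,
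such that
\begin{multline*}
\E\Big[\sup_{t\geq0}\big(e^{-\lambda t}\|z(t)\|_1\big)^\gamma
+\Big(\int_0^\infty e^{-\lambda t}\|\lambda z(t)-\beta(t)\|_1\,dt\Big)^\gamma\\
+\Big(\int_0^\infty e^{-2\lambda t}\|\alpha(t)\|_2^2\,dt\Big)^{\gamma/2}\Big]
\leq C_\gamma\|u_0-v_0\|_1^\gamma.
\end{multline*}
\end{cor}

\begin{proof}
Let $a=\|u_0-v_0\|_1$, and let $Y_t\geq\|z(t)\|_1$ be the right side of
(\ref{kato}) for $s=0$. The assumption on $\lambda$ gives
$\sg(z)\beta=\lambda|z|-|\lambda z-\beta|$. The product rule for
$e^{-\lambda t}Y_t$ then shows that
\begin{multline*}
e^{-\lambda t}\|z(t)\|_1+\int_0^te^{-\lambda r}\|\lambda z(r)-\beta(r)\|_1\,dr\\
\leq M_t:=a+\int_0^t\!\int_0^1e^{-\lambda r}\sg(z(r,y))\alpha(r,y)W(dr,dy).
\end{multline*}
The continuous martingale $M$ is thus nonnegative. By the maximal inequality,
$M^*=\sup_tM_t$ satisfies $P(M^*>x)\leq\min(1,a/x)$ for $x>0$, whence
$\E[(M^*)^\gamma]\leq a^\gamma/(1-\gamma)$. This bounds the first two terms. The
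third is $\langle M\rangle_\infty^{\gamma/2}$, and BDG bounds its expectation by
$C_\gamma\E[(M^*)^\gamma]$ because $|M_t-a|\leq M^*$.
\end{proof}

Although we shall not need it, the comparison theorem also follows. Subtracting
from (\ref{kato}) the identity (\ref{weak}) for $u-v$ with $\varphi=1$, we find
that the negative part of $z$ satisfies
$\E\|z^-(t)\|_1\leq\|z^-(0)\|_1+C\int_0^t\E\|z^-(r)\|_1dr$. By Gronwall's lemma,
$u_0\geq v_0$ implies $u\geq v$.

\section{Integrable initial conditions}\label{exist}

\begin{proof}[Proof of Theorem \ref{main}]
For mild solutions, the estimates (iii) and (iv) are contained in Corollary
\ref{stab}. Take $\lambda=0$ for (iv). For (iii), let $\lambda$ be the Lipschitz
constant of $b$, which gives $C_{b,\gamma,T}=C_\gamma e^{\gamma\lambda T}$. It
remains to pass to the limit. Put
$$
d_T(u,v)=\sup_{t\leq T}\|u(t)-v(t)\|_1
+\Big(\int_0^T\|\sigma(u(t))-\sigma(v(t))\|_2^2\,dt\Big)^{1/2}.
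$$

Given $u_0\in L^1$, choose bounded measurable $w_0^j$ with
$\|w_0^j-u_0\|_1\leq2^{-j}$, and let $w^j$ be the corresponding mild solutions.
Then $\E[d_T(w^j,w^{j+1})^{1/2}]\leq C2^{-j/2}$, so that a.s.\
$\sum_jd_T(w^j,w^{j+1})<\infty$ for all $T$. Define the predictable field
$u=\lim_jw^j$ where this limit exists in $\rr$, and $u=0$ elsewhere. The
summability just obtained implies that
\begin{equation}\label{ae}
\hbox{a.s., for all } t\geq0,\qquad w^j(t,x)\to u(t,x)\ \hbox{ for a.e. } x.
\end{equation}
By Fatou's lemma, $d_T(w^j,u)\leq\sum_{i\geq j}d_T(w^i,w^{i+1})\to0$ a.s. Hence
$u$ satisfies (\ref{bd}) and has continuous paths in $L^1$. In the identity
(\ref{weak}) for $w^j$, the Lebesgue integrals converge a.s.\ to those for $u$.
The stochastic integrals converge in probability, because the bracket of the
difference is at most $\|\varphi\|_\infty^2d_t(w^j,u)^2$. So $u$ is a weak
solution, which proves (i).

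\vip

By (\ref{ae}) and Fatou's lemma, the estimates (iii) and (iv) pass from mild
solutions to the solutions just constructed, with the same constants.

\vip

Finally, let $u_0^n$ and $u^n$ be as in (ii). The same use of Fatou's lemma, for
the pair $(u^n,w^j)$ as $j\to\infty$, gives
$\E[\sup_{t\leq T}\|u^n(t)-u(t)\|_1^{1/2}]\leq C\|u_0^n-u_0\|_1^{1/2}$, which
tends to $0$. This proves (ii).
\end{proof}

\section{Large time behavior}\label{large}

By Theorem \ref{main}-(iii), the map $u_0\mapsto u$ is continuous in probability
from $L^1$ to $C([0,\infty),L^1)$, so it has a version that is jointly
measurable in $(u_0,\omega)$. Almost sure statements proved for all
deterministic initial conditions therefore extend, by Fubini's theorem, to
random ones independent of $W$.

\begin{proof}[Proof of Theorem \ref{inv}]
Let $u,v$ be solutions whose initial conditions, independent of $W$, have
invariant laws $Q,Q'$. As in \cite{fp}, consider
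$$
\Psi(f,g)=\|b(f)-b(g)\|_1+\|\sigma(f)-\sigma(g)\|_1^2.
$$
This function is continuous on $L^1\times L^1$ by $(\cH)$, and positive off the
diagonal by injectivity. By Theorem \ref{main}-(iv),
$\int_0^\infty\Psi(u(t),v(t))dt<\infty$ a.s.

Given $\e>0$, choose a compact set $\Gamma\subset L^1$ of measure at least
$1-\e$ for both $Q$ and $Q'$. On the compact set
$F=\{(f,g)\in\Gamma^2:\|f-g\|_1\geq\e\}$, the function $\Psi$ is bounded away
from $0$. So $(u,v)$ a.s.\ spends a finite time in $F$, and
$T^{-1}\int_0^TP((u(t),v(t))\in F)\,dt\to0$ by dominated convergence. Pick $t$
such that $P((u(t),v(t))\in F)\leq\e$. Then $P(\|u(t)-v(t)\|_1\geq\e)\leq3\e$,
while $u(t)$ and $v(t)$ have laws $Q$ and $Q'$. The Prokhorov distance between
$Q$ and $Q'$ is thus at most $3\e$, for every $\e>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{confl}]
Let $X_t=\|u(t)-v(t)\|_1$. Since $b$ is non-increasing, Proposition \ref{key}
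shows that $X$ is a supermartingale when $u_0,v_0$ are bounded. The a.s.\
approximation of Section \ref{exist} and the conditional Fatou lemma extend this
to $u_0,v_0\in L^1$. Being continuous and nonnegative, $X$ has an a.s.\ limit
$X_\infty$. By Jensen's inequality, $(\cI)$ and Theorem \ref{main}-(iv), a.s.
$$
\int_0^\infty\!\rho(X_t)\,dt\leq\int_0^\infty\!\big(\|b(u(t))-b(v(t))\|_1
+\|\sigma(u(t))-\sigma(v(t))\|_2^2\big)dt<\infty.
$$
As $\rho$ is increasing and positive on $(0,\infty)$, this forces $X_\infty=0$,
which is (i). For (ii), apply (i) with $v_0$ independent of $W$ and of law $Q$.
\end{proof}

\section{Appendix}

Two elementary facts were used in Section \ref{diff}.

\begin{lem}
Inequality (\ref{elem}) holds.
\end{lem}

\begin{proof}
Replacing $(\theta,\eta)$ by $(-\theta,-\eta)$ if necessary, we may assume that
$\theta+\eta\geq0$. Then
$|\theta+\eta|-1-\theta\eta=(1-\theta)(\eta-1)\leq2\max(\eta-1,0)\leq2\eta^8$.
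\end{proof}

The second is the familiar bound on the density of a Brownian bridge.

\begin{lem}\label{bridge}
For $0<r<\tau\leq1$, let $\kappa_\tau(r)=c^2\sqrt{\tau/(r(\tau-r))}$, so that
$\int_0^\tau\kappa_\tau(r)dr=\pi c^2\sqrt\tau$. For every measurable $f\geq0$
and all $x,y\in[0,1]$,
$$
G_{\tau-r}(x,y)\,G_rf(y)\leq\kappa_\tau(r)\,G_\tau f(x).
$$
\end{lem}

\begin{proof}
By Cauchy--Schwarz,
$\frac{(x-\xi)^2}{\tau}\leq\frac{(x-y)^2}{\tau-r}+\frac{(y-\xi)^2}{r}$. Together
with (\ref{gauss}), this gives, for $\xi\in[0,1]$,
\begin{align*}
G_{\tau-r}(x,y)G_r(y,\xi)&\leq c^2p_{\tau-r}(x-y)\,p_r(y-\xi)\\
&\leq\kappa_\tau(r)\,p_\tau(x-\xi)\leq\kappa_\tau(r)\,G_\tau(x,\xi).
\end{align*}
Multiply by $f(\xi)$ and integrate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ccl} D. Candil, L. Chen, C. Y. Lee, {\it Parabolic stochastic PDEs on
bounded domains with rough initial conditions: moment and correlation bounds},
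arXiv:2301.06435, 2023.

\bibitem{cd} L. Chen, R. C. Dalang, {\it Moments and growth indices for the
nonlinear stochastic heat equation with rough initial conditions}, Ann. Probab.
43, 3006--3051, 2015.

\bibitem{dp} C. Donati-Martin, E. Pardoux, {\it White noise driven SPDEs with
reflection}, Probab. Theory Relat. Fields 95, 1--24, 1993.

\bibitem{fsy} L. W.-T. Fan, Z. Sun, J. Yang, {\it Comparison principles for
stochastic reaction-diffusion equations on metric measure spaces},
arXiv:2610.07790, 2026.

\bibitem{fp} N. Fournier, J. Printems, {\it Stability of the stochastic heat
equation in $L^1([0,1])$}, Electron. Commun. Probab. 16, 337--352, 2011. The
statements above follow arXiv:1007.0896.

\bibitem{lxy} P.-S. Li, J. Xiong, X. Yang, {\it Pathwise uniqueness for the
stochastic heat equation with a $3/4$-H\"older diffusion coefficient},
arXiv:2611.26544, 2026.

\bibitem{m} C. Mueller, {\it On the support of solutions to the heat equation
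with noise}, Stochastics Stochastics Rep. 37, 225--245, 1991.

\bibitem{p} E. Pardoux, {\it Stochastic partial differential equations and
filtering of diffusion processes}, Stochastics 3, 127--167, 1979.

\bibitem{pu} {\it Pathwise uniqueness and nonuniqueness for the nonnegative
stochastic heat equation}, preprint, arXiv:2612.24333, 2026.

\bibitem{ry} D. Revuz, M. Yor, {\it Continuous martingales and Brownian motion},
third edition, Springer, 1999.

\bibitem{szz} S. Shang, J. Zhai, T. Zhang, {\it Ergodicity of stochastic
reaction-diffusion equations on unbounded domains driven by space-time white
noise}, arXiv:2606.26619, 2026.

\bibitem{sh} T. Shiga, {\it Two contrasting properties of solutions for
one-dimensional stochastic partial differential equations}, Canad. J. Math. 46,
415--437, 1994.

\bibitem{w} J. B. Walsh, {\it An introduction to stochastic partial differential
equations}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV--1984,
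Lecture Notes in Math. 1180, 265--439, Springer, 1986.

\end{thebibliography}
\end{document}
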